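\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\defeq}{\coloneqq}
\newcommand{\setn}[1]{\mathbf{#1}}
\newcommand{\sets}{\mathbf{Sets}}
\newcommand{\powfunc}{\mathcal{P}_{\mathrm{f}}}
\newcommand{\subdist}{\mathcal{D}_{\leq 1}}
\newcommand{\wfunc}{\mathcal{R}^{+}_{\geq 0}}
\newcommand{\id}{\mathrm{id}}

\title{A Short Proof of the No-go Theorem\\ for Coalgebraic Product Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the No-go Theorem}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The probability that a Markov chain (MC) produces a trace accepted by a deterministic automaton can be computed on the product of the two.
Watanabe, Junges, Rot, and Hasuo described such products by distributive laws and gave a criterion for their correctness.
Kori and Watanabe then showed that no distributive law for MCs and nondeterministic finite automata (NFAs) meets this criterion when the product is a weighted transition system.
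Their proof rests on a classification of natural transformations between monoid-valued functors.

We prove their theorem by evaluating the criterion at two points.
The only ingredients are naturality and the fact that the probabilities of two events do not determine the probability of their union.
The proof never inspects the product, so it applies to every product functor and every modality.
The same idea gives a one-state MC and a three-state NFA for which every coalgebraic product is incorrect.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A basic task in probabilistic model checking is to compute $\sigma(L)=\sum_{w\in L}\sigma(w)$, where $\sigma$ is the subdistribution of terminating traces of a \emph{Markov chain} (MC) and $L$ is the language of a finite automaton.
For a deterministic automaton, one runs the MC and the automaton in lockstep and solves a reachability problem on the resulting \emph{product}~\cite{BK}.
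A \emph{nondeterministic finite automaton} (NFA) is usually determinised first, at an exponential cost.

Watanabe et al.~\cite{WJRH} formalised product constructions as natural transformations, called \emph{distributive laws}, that combine one step of a system with one step of an automaton.
They showed that a single equation, the \emph{correctness criterion}, guarantees that the product computes the intended value.
They also conjectured that product MCs for NFAs cannot be had without determinisation~\cite[Remark~4.4]{WJRH}.

The main result of Kori and Watanabe~\cite[\S5]{KW} is a \emph{no-go theorem} to this effect: no distributive law for MCs and NFAs satisfies the criterion, even if the product may carry arbitrary non-negative weights.
Their argument studies the weights that such a law could assign.
To control these weights, they first classify natural transformations between functors induced by commutative monoids~\cite[\S4]{KW}.

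In this paper we show that the weights need not be studied at all.
Under the criterion, naturality forces the acceptance probability of a nondeterministic choice to be a function of the acceptance probabilities of its branches.
No such function exists:
\begin{center}
\emph{two events of probability $\frac12$ have a union of probability $\frac12$ if they are equal,\\ and of probability $1$ if they are disjoint.}
\end{center}
Our proof consists of substituting these two cases into the criterion.

The paper makes two contributions.
\begin{itemize}
\item We give a direct proof of the no-go theorem that uses no auxiliary result. It works for an arbitrary product functor and modality (Thm.~\ref{thm:nogo}).
\item As a by-product, we refute correctness itself, and not only the sufficient criterion, on one fixed MC and one fixed NFA (Thm.~\ref{thm:fixed}).
\end{itemize}

{\bf Structure}.
The definitions are collected in \S\ref{sec:prelim} and \S\ref{sec:product}.
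We prove the no-go theorem in \S\ref{sec:nogo} and the by-product in \S\ref{sec:fixed}.
Earlier arguments are compared with ours in \S\ref{sec:related}, and \S\ref{sec:conclusion} closes the paper.

{\bf Notation}.
We fix a non-empty alphabet $A$, and $A^{+}$ is the set of non-empty words.
The functors $\powfunc$, $\subdist$, and $\wfunc$ on $\sets$ send $X$ to its finite subsets, its finitely supported subdistributions, and the finitely supported maps $X\to\mathbb{R}_{\geq 0}$, respectively.
On functions, the first acts by direct image and the other two by summing over fibres.
The unit mass at $x$ is $[x]$, and $\Delta_r$ is a constant function with value $r$.
We put $\setn{1}\defeq\{1\}$ and $\setn{2}\defeq\{1,2\}$.

\section{Preliminaries}
\label{sec:prelim}

The definitions in this section and the next are those of~\cite{WJRH,KW}.
A system is a \emph{coalgebra} $c\colon X\to FX$ for an endofunctor $F$ on $\sets$.
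It is interpreted in a set $\Omega$ through a \emph{modality}, which is a function $\tau\colon F\Omega\to\Omega$.

\begin{definition}[predicate transformer, semantics]
The \emph{predicate transformer} $\Phi_c\colon\Omega^X\to\Omega^X$ sends $u$ to $\tau\circ F(u)\circ c$.
When $\Omega$ is an $\omega$-complete partial order with a least element and $\Phi_c$ is $\omega$-continuous, $\Phi_c$ has a least fixed point $\mu\Phi_c$, called the \emph{semantics} of $c$.
\end{definition}

\begin{definition}[MCs and their modality]
\label{def:mc}
An \emph{MC} is a coalgebra for $F_SX\defeq\subdist(X)\times A$.
Let $\Omega_S$ be the set of countably supported subdistributions on $A^{+}$, ordered pointwise.
The modality $\tau_S\colon F_S\Omega_S\to\Omega_S$ is
\[
\tau_S(\nu,a)(w)\defeq
\begin{cases}
1-\sum_{\sigma\in\Omega_S}\nu(\sigma) & \text{if } w=a,\\
\sum_{\sigma\in\Omega_S}\nu(\sigma)\cdot\sigma(w') & \text{if } w=aw' \text{ with } w'\in A^{+},\\
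0 & \text{otherwise.}
\end{cases}
\]
\end{definition}
The mass missing from $\nu$ is the probability of moving to the target state $\checkmark$.
Thus $\mu\Phi_c(x)$ is the subdistribution of terminating traces from $x$.

\begin{definition}[NFAs and their modality]
\label{def:nfa}
An \emph{NFA} is a coalgebra with finitely many states for $F_RY\defeq\powfunc(Y+\{\checkmark\})^A$.
Let $\Omega_R$ be the set of all subsets of $A^{+}$, ordered by inclusion.
The modality $\tau_R\colon F_R\Omega_R\to\Omega_R$ is
\[
\tau_R(\delta)\defeq\{b\in A\mid\checkmark\in\delta(b)\}\cup\{bw\mid b\in A,\ L\in\delta(b)\cap\Omega_R,\ w\in L\}.
\]
\end{definition}
For an NFA $d$, the set $\mu\Phi_d(y)$ is the language accepted from $y$.

\section{Coalgebraic Product Construction}
\label{sec:product}

A product of an MC and an NFA is a coalgebra for a third endofunctor $G$ on $\sets$.
It is interpreted by a modality $\tau\colon G\Omega\to\Omega$ on a set $\Omega\supseteq[0,1]$.

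\begin{definition}[distributive law, coalgebraic product]
A \emph{distributive law} from $F_S$ and $F_R$ to $G$ is a family of maps $\lambda_{X,Y}\colon F_SX\times F_RY\to G(X\times Y)$ such that, for all $f\colon X\to X'$ and $g\colon Y\to Y'$,
\begin{equation}
\label{eq:nat}
\lambda_{X',Y'}\circ\big(F_S(f)\times F_R(g)\big)=G(f\times g)\circ\lambda_{X,Y}.
\end{equation}
The \emph{coalgebraic product} of $c\colon X\to F_SX$ and $d\colon Y\to F_RY$ is the $G$-coalgebra $c\otimes_\lambda d\defeq\lambda_{X,Y}\circ(c\times d)$.
\end{definition}

\begin{definition}[correctness, correctness criterion]
The \emph{inference map} $q\colon\Omega_S\times\Omega_R\to\Omega$ is $q(\sigma,L)\defeq\sum_{w\in L}\sigma(w)$.
The product $c\otimes_\lambda d$ is \emph{correct} if its semantics equals $q\circ(\mu\Phi_c\times\mu\Phi_d)$.
The \emph{correctness criterion} is the following equation between maps $F_S\Omega_S\times F_R\Omega_R\to\Omega$:
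\begin{equation}
\label{eq:crit}
q\circ(\tau_S\times\tau_R)=\tau\circ G(q)\circ\lambda_{\Omega_S,\Omega_R}.
\end{equation}
\end{definition}
Equation~\eqref{eq:crit} does not depend on $c$ and $d$.
It is a sufficient condition for correctness~\cite{WJRH}, although we shall not use this fact.

\begin{example}[weighted products]
\label{ex:weighted}
The no-go theorem of~\cite[\S5]{KW} says that no distributive law satisfies~\eqref{eq:crit} for
\[
G=\wfunc\big((\_)+\{\checkmark\}\big),\qquad
\Omega=[0,\infty],\qquad
\tau(m)=m(\checkmark)+\sum_{r\in\Omega}r\cdot m(r),
\]
where $\infty\cdot 0=0$.
Taking $\subdist$ and $[0,1]$ in place of $\wfunc$ and $[0,\infty]$ gives product MCs with their reachability probabilities.
\end{example}

\section{Markov Chains and Nondeterministic Finite Automata}
\label{sec:nogo}

The theorem of Kori and Watanabe is the instance of the following statement given by Example~\ref{ex:weighted}.

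\begin{theorem}[no-go theorem for every product functor]
\label{thm:nogo}
Let $G$ be any endofunctor on $\sets$, let $\Omega\supseteq[0,1]$ be any set, and let $\tau\colon G\Omega\to\Omega$ be any function.
No distributive law from $F_S$ and $F_R$ to $G$ satisfies the correctness criterion~\eqref{eq:crit}.
\end{theorem}

\begin{proof}
Let $\lambda$ be a distributive law.
Pick $a\in A$ and put $\sigma\defeq\frac12[a]+\frac12[a^2]\in\Omega_S$.
For $k=1,2$, define $f\colon\setn{1}\to\Omega_S$ and $g_k\colon\setn{2}\to\Omega_R$ by
\[
f(1)\defeq\sigma,\qquad g_k(1)\defeq\{a\},\qquad g_k(2)\defeq\{a^k\}.
\]
Then $q\circ(f\times g_k)=\Delta_{1/2}$ for both $k$.
With $s\defeq([1],a)\in F_S\setn{1}$ and $t\defeq\Delta_{\{1,2\}}\in F_R\setn{2}$, we evaluate~\eqref{eq:crit} at the two points
\[
z_k\defeq\big(F_S(f)(s),\,F_R(g_k)(t)\big)=\big(([\sigma],a),\ \Delta_{\{\{a\},\{a^k\}\}}\big).
\]
The right-hand side takes the same value at $z_1$ and $z_2$, since~\eqref{eq:nat} gives
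\[
G(q)\big(\lambda_{\Omega_S,\Omega_R}(z_k)\big)
=G\big(q\circ(f\times g_k)\big)\big(\lambda_{\setn{1},\setn{2}}(s,t)\big)
=G(\Delta_{1/2})\big(\lambda_{\setn{1},\setn{2}}(s,t)\big).
\]
By Defs.~\ref{def:mc} and~\ref{def:nfa}, the left-hand side at $z_k$ is
\[
q\big(\tfrac12[a^2]+\tfrac12[a^3],\ A\cdot\{a,a^k\}\big),
\]
which is $\frac12$ for $k=1$ and $1$ for $k=2$.
Hence~\eqref{eq:crit} fails.
\qed
\end{proof}

\subsection{Without the Correctness Criterion}
\label{sec:fixed}

The proof of the no-go theorem is now complete.
Since the criterion is only a sufficient condition, one may still ask whether a law that violates it can yield correct products.
The same idea shows that it cannot.

\begin{theorem}[no-go theorem under correctness]
\label{thm:fixed}
There are a one-state MC $c$ and a three-state NFA $d$ with the following property.
For all $G$, $\Omega$, and $\tau$ as in Thm.~\ref{thm:nogo} and every distributive law $\lambda$ from $F_S$ and $F_R$ to $G$, the map $v\defeq q\circ(\mu\Phi_c\times\mu\Phi_d)$ is not a fixed point of $\Phi_{c\otimes_\lambda d}$.
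In particular, $c\otimes_\lambda d$ is not correct.
\end{theorem}

\begin{proof}
Pick $a\in A$, let $X\defeq\{x\}$ and $Y\defeq\{y_1,y_2,y_3\}$, and define
\[
c(x)\defeq\big(\tfrac12[x],a\big),\quad
d(y_1)\defeq\Delta_{\{\checkmark\}},\quad
d(y_2)\defeq\Delta_{\{y_1,y_2\}},\quad
d(y_3)\defeq\Delta_{\{y_1\}}.
\]
The MC produces the trace $a^n$ with probability $2^{-n}$ for each $n\geq1$.
The states $y_1$, $y_2$, and $y_3$ accept the words of length exactly $1$, at least $2$, and exactly $2$, respectively.
Therefore
\[
v(x,y_1)=v(x,y_2)=\tfrac12,\qquad v(x,y_3)=\tfrac14.
\]
Let $h\colon Y\to Y$ send $y_2$ to $y_1$ and fix the other two states.
Then $v\circ(\id_X\times h)=v$ and $d(y_3)=F_R(h)(d(y_2))$.
For $e\defeq c\otimes_\lambda d$, the latter equation and~\eqref{eq:nat} give $e(x,y_3)=G(\id_X\times h)(e(x,y_2))$.
It follows that
\[
\Phi_e(v)(x,y_3)=\tau\Big(G\big(v\circ(\id_X\times h)\big)\big(e(x,y_2)\big)\Big)=\Phi_e(v)(x,y_2).
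\]
As $v(x,y_3)\neq v(x,y_2)$, we conclude that $\Phi_e(v)\neq v$.
\qed
\end{proof}

\begin{remark}[unambiguous and multiset automata]
The NFA above is unambiguous: from each state, a word has at most one accepting run.
This does not conflict with the correct product for unambiguous automata in~\cite[\S6]{KW}, which treats the successors of a state as a multiset.
For multisets, $h$ sends $[y_1]+[y_2]$ to $2[y_1]$ rather than $[y_1]$, so it no longer carries $d(y_2)$ to $d(y_3)$.
Thm.~\ref{thm:fixed} shows that this product cannot be given by a distributive law for $F_R$ itself.
\end{remark}

\section{Related Work}
\label{sec:related}

The no-go theorem for weighted products is due to Kori and Watanabe~\cite{KW}, and theirs is the only earlier proof that we know.
It splits $\lambda$ into the weight of $\checkmark$ and the weights of the product states.
The latter are shown to vanish on suitable inputs, because every natural transformation $\powfunc\Rightarrow\wfunc$ is zero.
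This fact comes from a classification theorem for singly generated commutative monoids, whose proof uses three lemmas.
One evaluation of the criterion then determines the weight of $\checkmark$, and a second gives the contradiction.

From their proof we keep the idea of testing the criterion on point masses and one-word languages.
The difference is that our two test points have branches that $q$ cannot tell apart.
This removes the splitting of $\lambda$, the computation of the weight of $\checkmark$, and the need to know anything about natural transformations $\powfunc\Rightarrow\wfunc$.
We do not reprove their classification, which has other uses, such as their uniqueness result for multiset automata.

Pushing one element along several maps and comparing the results by naturality is a standard way to refute distributive laws between monads.
It appears in Plotkin's counterexample for probability and nondeterminism, published by Varacca and Winskel~\cite{VW}, and was developed by Klin and Salamanca~\cite{KS} and by Zwart and Marsden~\cite{ZM}.
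Our proofs are small instances of this method, with the correctness requirement in the role of the unit axioms.
The probabilistic fact we use is classical: $\frac12$ and $1$ are the two Fr\'echet bounds~\cite{Frechet} for the union of two events of probability $\frac12$.

Positive results are available when the branches of a choice accept disjoint languages, so that their probabilities add up.
Baier et al.~\cite{BKKMW} model check MCs against unambiguous automata in polynomial time.
C\^{\i}rstea and Kupke~\cite{CK} treat semiring-weighted systems and unambiguous parity automata coalgebraically.

\section{Conclusion}
\label{sec:conclusion}

We derived the no-go theorem for MCs and NFAs from two evaluations of the correctness criterion.
The obstruction is that an acceptance probability forgets how the languages of different branches overlap, and no choice of product functor or modality restores this information.

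Our theorems concern products on the state space $X\times Y$ in which the value of a state is its acceptance probability.
They leave room for constructions that enlarge the state space, as determinisation does, or that use a richer inference map.
It would be interesting to know how little information about overlaps suffices for restricted classes of NFAs.

\end{document}
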